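\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\SA}{\mathcal{S}(A_n)}
\newcommand{\BA}{\mathcal{B}(A_n)}

\begin{document}
\title{Root polytopes, level sets, and reduced forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a noncrossing tree $T$, M\'esz\'aros showed that the noncrossing alternating spanning trees of the transitive closure of $T$ triangulate the root polytope $\PP(T)$. She also showed that this triangulation governs the reduced forms of the monomial of $T$ under the rule $x_{ij}x_{jk}\to x_{ik}x_{ij}+x_{jk}x_{ik}+\beta x_{ik}$. We give short self-contained proofs of both theorems, for all $\beta$ and including the Ehrhart polynomial. The simplex containing a given point is read off from the level sets of its partial sums, and the reduced forms follow by comparing two partitions of one cone. An example shows that uniqueness of noncommutative reduced forms does not extend to arbitrary monomials.
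\end{abstract}

\maketitle

\section{Introduction}\label{sec:in}

The purpose of this paper is to derive the two main theorems of M\'esz\'aros \cite{M}, one on root polytopes and one on reduced forms, from an elementary lemma about intervals. Both theorems grow out of an exercise of Stanley \cite[6.C6]{S}. If the substitution $x_{ij}x_{jk}\to x_{ik}(x_{ij}+x_{jk})$ is applied to $x_{12}x_{23}\cdots x_{n,n+1}$ for as long as possible, then the number of resulting terms is the $n$th Catalan number, whatever choices are made. The same number counts the simplices in the triangulation by Gelfand, Graev and Postnikov \cite{GGP} of
$$\PP(A_n^+)=\mathrm{ConvHull}(0,\ \alpha_{ij}\mid 1\le i<j\le n+1),\qquad \alpha_{ij}=e_i-e_j\in\mathbb{R}^{n+1}.$$
M\'esz\'aros explained this coincidence and extended it from a path to any noncrossing tree.

We identify a graph on $[n+1]$ with its set of edges $g=(i,j)$, always written with $i<j$. Let $\CC(G)$ be the cone generated by the roots $\alpha_g$, $g\in G$. The \textbf{root polytope} of $G$ is $\PP(G)=\PP(A_n^+)\cap\CC(G)$. The \textbf{transitive closure} $\overline G$ consists of the pairs $(i,j)$ joined by an increasing path in $G$. We call $G$ \textbf{noncrossing} if it has no two edges $(i,k),(j,l)$ with $i<j<k<l$, and \textbf{alternating} if it has no two edges $(i,j),(j,k)$. Volume is measured relative to the integer lattice in the hyperplane $v_1+\cdots+v_{n+1}=0$.

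\begin{theorem}[{\cite[Theorem 1]{M}}]\label{tri}
Let $T$ be a noncrossing tree on $[n+1]$, and list the noncrossing alternating spanning trees of $\overline T$ as $T_1,\dots,T_f$. The polytopes $\PP(T_1),\dots,\PP(T_f)$ are $n$-simplices, their union is $\PP(T)$, and any two of them meet in the common face $\PP(T_r\cap T_s)$. The volume of $\PP(T)$ is $f/n!$.
\end{theorem}

The second theorem concerns the \textbf{reduction}
\begin{equation}\label{red}
x_{ij}x_{jk}\to x_{ik}x_{ij}+x_{jk}x_{ik}+\beta x_{ik},\qquad i<j<k,
\end{equation}
where $\beta$ is a central variable. In the \textbf{subdivision algebra} $\SA$ any two variables may be commuted between reductions. In Kirillov's \textbf{quasi-classical Yang--Baxter algebra} $\BA$ only variables with no common index may be commuted. A \textbf{reduced form} of a monomial is the result of reducing one term at a time until no term can be reduced, even after commutations. The process always stops: if $x_{ij}$ has the positive weight $n+1-(j-i)$, then each new term has smaller total weight than the term it replaces.

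The graph of a monomial has an edge $(i,j)$ for each letter $x_{ij}$. A noncommutative monomial is \textbf{good} if its letters are distinct, its graph is noncrossing, and any two letters with a common index occur, not necessarily consecutively, in one of the orders
\begin{equation}\label{good}
x_{ij}\cdots x_{jk},\qquad x_{ik}\cdots x_{ij},\qquad x_{jk}\cdots x_{ik}\qquad (i<j<k).
\end{equation}
These are the conditions of \cite[Section 6]{M}. For a noncrossing alternating graph $F$, let $x^F$ be the product of the $x_{ij}$, $(i,j)\in F$, in \textbf{lexicographic order}: by decreasing $j$, and for equal $j$ by decreasing $i$. This monomial is good.

If $T$ is a forest, each edge of $\overline T$ comes from a unique increasing path in $T$, its \textbf{route}. A graph $F\subseteq\overline T$ \textbf{covers} $T$ if every edge of $T$ lies on the route of some edge of $F$. Let $\FF(T)$ be the set of noncrossing alternating forests $F\subseteq\overline T$ that cover $T$, and let $f_{T,k}$ count those with $k$ edges.

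\begin{theorem}[{\cite[Theorem 2 and Section 8]{M}}]\label{forms}
Let $T$ be a noncrossing forest on $[n+1]$ with $d$ edges.
\begin{enumerate}
\item[(a)] Setting all $x_{ij}=1$ in any reduced form of $\prod_{g\in T}x_g$ in $\SA$ gives $\sum_k f_{T,k}\,\beta^{d-k}$.
\item[(b)] For every positive integer $t$, the number of integer points in $t\PP(T)$ is $\sum_k(-1)^{d-k}f_{T,k}\binom{t+k}{k}$.
\item[(c)] Up to commutations, every reduced form in $\BA$ of a good monomial with graph $T$ equals
$$\sum_{F\in\FF(T)}\beta^{d-|F|}x^F.$$
\end{enumerate}
\end{theorem}

When $T$ is a tree, every spanning tree of $\overline T$ covers $T$, being connected. The terms that survive at $\beta=0$ are therefore indexed by $T_1,\dots,T_f$. In \cite{M} the set $\FF(T)$ is described through a recursive decomposition of $T$ into pseudo-components. Our proofs do not use it, and we check afterwards that the two descriptions agree.

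For example, $T=\{(1,3),(2,3),(3,4)\}$ gives
\begin{equation}\label{ex}
\begin{aligned}
x_{23}x_{13}x_{34}&\to x_{23}x_{14}x_{13}+x_{23}x_{34}x_{14}+\beta x_{23}x_{14}\\
&\to x_{23}x_{14}x_{13}+x_{24}x_{23}x_{14}+x_{34}x_{24}x_{14}\\
&\qquad+\beta x_{24}x_{14}+\beta x_{23}x_{14},
\end{aligned}
\end{equation}
and the five terms correspond to the five members of $\FF(T)$.

A third statement, \cite[Theorems 3 and 30]{M}, asserts that every monomial has a unique reduced form in $\BA$. By Theorem \ref{forms}(c) this holds for the good monomials of forests, but it is false in general.

\begin{proposition}\label{counter}
The monomial $x_{12}x_{23}x_{14}x_{34}$ has two reduced forms in $\mathcal{B}(A_3)$ that are not related by commutations.
\end{proposition}

In \cite{M} the triangulation is deduced from the noncommutative reductions. The central step is to show that every admissible forest is actually produced. This takes an induction on $n$ for the path, followed by an induction on pseudo-components \cite[Propositions 18 and 25]{M}. Later treatments of these triangulations pass through flow polytopes \cite{M2,BY}. We argue in the opposite direction. Theorem \ref{tri} is proved first, by locating each point in its simplex, with no reductions, induction or auxiliary polytope. Every admissible forest must then occur in the reduced form, because otherwise part of a cone would be left uncovered.

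Several ingredients are known, although we prove all that we use. Slicing a vector into level sets is the generic decomposition for the equioriented quiver of type $A$ (see \cite[Theorem 4.3.5]{ITW}), and the resulting fan is that of \cite{GGP}. What we add is the short argument in Section \ref{sec:proof} that this slicing respects the cone of every noncrossing graph. The bilinear form in Section \ref{sec:nc} is the Euler form of the same quiver, and its use is suggested by the correspondence between noncrossing trees and exceptional sequences \cite{A}. From \cite{M} we keep the use of the $\ell^1$-norm, the splitting of a cone by a reduction, the count of lattice points, and the plan of showing that reductions preserve goodness and end in alternating graphs. A related rule, which expands a product over the cluster cones inside a larger cone, was found for a different algebra by Josuat-Verg\`es and Nadeau \cite{JN}.

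Section \ref{sec:int} states the Level Lemma, Section \ref{sec:proof} proves it, and Section \ref{sec:tri} deduces Theorem \ref{tri}. Sections \ref{sec:comm} and \ref{sec:nc} prove Theorem \ref{forms}. Section \ref{sec:prop} recovers the descriptions of $\FF(T)$ given in \cite{M}, and Section \ref{sec:counter} proves Proposition \ref{counter}. We do not revisit the regularity and shelling results of \cite[Section 9]{M}.

\section{Graphs in terms of intervals}\label{sec:int}

Attach to the edge $g=(i,j)$ the interval of integers $I_g=[i,j)=\{i,\dots,j-1\}$. Call two intervals \textbf{separated} if some integer lies strictly between them. A graph is noncrossing exactly when any two of its intervals are nested or disjoint. It is noncrossing and alternating exactly when any two are nested or separated.

A noncrossing alternating graph is a forest. Indeed, the neighbors of a shortest edge $(j,k)$ in an alternating cycle are edges $(i,k)$ and $(j,l)$ with $i<j<k<l$, and these cross. Removing leaves one at a time shows that the roots of a forest are linearly independent, and that a linear combination of them is an integer vector only if its coefficients are integers.

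Let $\CC^\circ(G)$ be the set of combinations $\sum_{g\in G}c_g\alpha_g$ with all $c_g>0$, where $\CC^\circ(\emptyset)=\{0\}$.

\begin{lemma}\label{level}\textbf{(Level Lemma)}
Let $v$ be a nonnegative combination of the roots $\alpha_{ij}$. There is a noncrossing alternating forest $F(v)$ such that $v\in\CC^\circ(F(v))$ and, for every noncrossing graph $G$,
$$v\in\CC(G)\iff F(v)\subseteq\overline G.$$
\end{lemma}

\section{The proof of the Level Lemma}\label{sec:proof}

For $0\le p\le n+1$ put $h_v(p)=v_1+\cdots+v_p$. The function $h_v$ depends linearly on $v$ and determines it, and $h_{\alpha_g}$ is the indicator function of $I_g$.

\begin{proof}[Proof of Lemma \ref{level}]
The function $h=h_v$ is nonnegative and vanishes at $0$ and $n+1$. A \textbf{run} at the real level $s\ge0$ is a maximal interval on which $h>s$. Let $F(v)$ consist of the edges $g$ such that $I_g$ is a run at some level. Distinct runs at one level are separated, and each run lies inside a run at every lower level. Hence any two runs are nested or separated, and $F(v)$ is a noncrossing alternating forest.

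For $g=(i,j)\in F(v)$, the levels at which $I_g$ is a run are given by
$$\max\{h(i-1),h(j)\}\le s<\min_{p\in I_g}h(p).$$
Let $c_g>0$ be the length of this range. A point $p$ lies in exactly one run at each level $s<h(p)$, and in none at the other levels. So $h(p)$ is the sum of the $c_g$ with $p\in I_g$, which says that $v=\sum c_g\alpha_g\in\CC^\circ(F(v))$. In particular, $F(v)\subseteq\overline G$ implies $v\in\CC(\overline G)=\CC(G)$.

Conversely, suppose $v\in\CC(G)$, so that $h$ is a nonnegative combination of the indicator functions of the intervals of $G$. Let $[i,j)$ be a run and let $p\in[i,j)$. Since $h(p)>h(i-1)$, some interval of $G$ contains $p$ but not $i-1$. Since $h(p)>h(j)$, some interval of $G$ contains $p$ but not $j$. These two intervals meet, so they are nested, and the smaller one lies in $[i,j)$. Thus $[i,j)$ is a union of intervals of $G$. The maximal ones in this union are disjoint, so their edges form an increasing path from $i$ to $j$. Therefore $(i,j)\in\overline G$.
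\end{proof}

\section{Proof of Theorem \ref{tri}}\label{sec:tri}

Let $F$ be an alternating forest and let $v=\sum_{g\in F}c_g\alpha_g$ with $c_g\ge0$. No cancellation occurs in any coordinate, so $\|v\|_1=2\sum c_g$. Every point of $\PP(A_n^+)$ has $\ell^1$-norm at most $2$, and it follows that
\begin{equation}\label{simplex}
\PP(F)=\Big\{\sum_{g\in F}c_g\alpha_g \ \Big|\ c_g\ge0,\ \sum c_g\le1\Big\}.
\end{equation}
The coordinates $c_g$ thus identify $\PP(F)$, together with its lattice, with the standard simplex of dimension $|F|$. In particular, each $\PP(T_r)$ is an $n$-simplex of volume $1/n!$.

By the Level Lemma, $\CC(T)$ is the union of the cones $\CC(F)$ over the noncrossing alternating forests $F\subseteq\overline T$. Those of dimension less than $n$ are nowhere dense in $\CC(T)$ and the others are closed, so
$$\CC(T)=\CC(T_1)\cup\dots\cup\CC(T_f).$$
An alternating graph is its own transitive closure, so the Level Lemma also gives $\CC(T_r)\cap\CC(T_s)=\CC(T_r\cap T_s)$. Intersecting these two identities with $\PP(A_n^+)$ proves the theorem.\qed

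\section{Reductions in the commutative case}\label{sec:comm}

We partition $\CC^\circ(T)$ in two ways, first by level sets and then by reductions. Write $[X]$ for the indicator function of a set $X$.

\begin{corollary}\label{open}
The cones $\CC^\circ(F)$ of distinct noncrossing alternating forests are disjoint. For a noncrossing forest $T$,
\begin{equation}\label{first}
[\CC^\circ(T)]=\sum_{F\in\FF(T)}[\CC^\circ(F)].
\end{equation}
\end{corollary}

\begin{proof}
If $v\in\CC^\circ(F)$, then $F(v)\subseteq\overline F=F$, and linear independence forces $F(v)=F$. This proves disjointness. By the Level Lemma, the cones $\CC^\circ(F)$ with $F\subseteq\overline T$ therefore partition $\CC(T)$. Each root of such an $F$ is the sum of the roots along its route. So a point of $\CC^\circ(F)$ has a positive coefficient on every root of $T$ if and only if $F$ covers $T$.
\end{proof}

\begin{lemma}[{cf.\ \cite[Lemma 8]{M}}]\label{split}
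Take a monomial whose graph is a forest $T$ with $d$ edges, and a reduced form of it in either algebra. Let $F_1,\dots,F_m$ be the graphs of the terms, listed with multiplicity. Then each $F_r$ is a forest, its term carries the factor $\beta^{d-|F_r|}$, and
\begin{align}
[\CC^\circ(T)]&=\sum_r[\CC^\circ(F_r)],\label{second}\\
[\CC(T)]&=\sum_r(-1)^{d-|F_r|}[\CC(F_r)].\label{closed}
\end{align}
\end{lemma}

\begin{proof}
A reduction replaces the two members $u=\alpha_{ij}$ and $w=\alpha_{jk}$ of a linearly independent list by $\{u,u+w\}$, by $\{w,u+w\}$, or by $\{u+w\}$, the last with a factor $\beta$. The three new lists are independent, so they come from forests. Let $a$ and $b$ be the coefficients of $u$ and $w$ in a point of the old cone. The new open cones are the parts $a>b$, $a<b$ and $a=b$ of the old open cone. The new closed cones are the parts $a\ge b$, $a\le b$ and $a=b$ of the old closed cone. Hence neither sum changes under a reduction.
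\end{proof}

\begin{proof}[Proof of Theorem \ref{forms}(a) and (b)]
By \eqref{simplex}, if $F$ is an alternating forest with $k$ edges, then $t\PP(A_n^+)$ has $\binom tk$ integer points in $\CC^\circ(F)$ and $\binom{t+k}k$ integer points in $\CC(F)$.

The forests $F_r$ of a reduced form in $\SA$ are alternating. Let $m_k$ of them have $k$ edges. Summing \eqref{first} and \eqref{second} over the integer points of $t\PP(A_n^+)$ gives
$$\sum_k f_{T,k}\binom tk=\sum_k m_k\binom tk$$
for all $t\ge1$. Thus $m_k=f_{T,k}$, which is (a). Summing \eqref{closed} over the same points now gives (b).
\end{proof}

\section{Reductions of good monomials}\label{sec:nc}

It remains to see that the terms of a noncommutative reduced form are noncrossing and alternating. Both facts come from the bilinear form
$$\langle u,v\rangle=\sum_{p=1}^{n+1}h_u(p)\,v_p .$$
By definition, $\langle\alpha_g,\alpha_{g'}\rangle=0$ exactly when $I_g$ contains both endpoints of $g'$ or neither. This fails if $g=g'$. If $g$ and $g'$ have no common endpoint, it holds exactly when they do not cross. If they have one common endpoint, it holds for the three orders in \eqref{good} and fails for their reverses. Therefore
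\begin{equation}\label{euler}
x_{g_1}\cdots x_{g_d}\text{ is good}\iff\langle\alpha_{g_a},\alpha_{g_b}\rangle=0\text{ for all }a<b.
\end{equation}

\begin{lemma}[{cf.\ \cite[Corollary 16]{M}}]\label{terms}
Every term of a reduced form in $\BA$ of a good monomial is good and has an alternating graph.
\end{lemma}

\begin{proof}
Commutations preserve goodness by its definition. Reductions preserve it by \eqref{euler}: the new roots lie in the span of the two old ones, so their pairings with earlier and later letters still vanish, and $x_{ik}x_{ij}$ and $x_{jk}x_{ik}$ are themselves good.

Now take a good monomial whose graph is not alternating. We show that it can be reduced. By \eqref{good} it has a factor $x_{ij}Ux_{jk}$; choose one with the word $U$ as short as possible. No letter of $U$ has the index $j$, since it would form a shorter such factor with $x_{ij}$ or with $x_{jk}$. By \eqref{euler}, each letter of $U$ has both of its indices in $[i,j)$ or neither. Let $U_1$ and $U_2$ be the subwords formed by the letters of the first and second kinds. The letters of $U_2$ commute with $x_{ij}$ and with the letters of $U_1$, and the letters of $U_1$ commute with $x_{jk}$. So the factor can be rearranged as $U_2\,x_{ij}x_{jk}\,U_1$, and \eqref{red} applies.
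\end{proof}

\begin{proof}[Proof of Theorem \ref{forms}(c)]
By Lemma \ref{terms}, the forests $F_r$ in \eqref{second} are noncrossing and alternating. The open cones of distinct forests of this kind are nonempty and disjoint. Comparing \eqref{second} with \eqref{first} therefore shows that $F_1,\dots,F_m$ are the members of $\FF(T)$, each occurring once.

The term with graph $F$ and the monomial $x^F$ are both good, so they order any two noncommuting letters in the same way. Sorting the first into the second by adjacent transpositions thus uses only allowed commutations.
\end{proof}

\section{Properties of the covering forests}\label{sec:prop}

Theorems \ref{tri} and \ref{forms} are now proved. Here we match $\FF(T)$ with the two descriptions in \cite[Section 8]{M}, for a noncrossing tree $T$ on $[n+1]$.

\begin{proposition}\label{faces}
The simplices $\PP(F)$, $F\in\FF(T)$, are exactly those intersections of one or more of the $\PP(T_r)$ that do not lie in the boundary of $\CC(T)$.
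\end{proposition}

\begin{proof}
By the Level Lemma, such an intersection is $\PP(F)$, where $F$ is the set of common edges. It meets $\CC^\circ(T)$ exactly when $F$ covers $T$.

Conversely, let $F\in\FF(T)$ and $v\in\CC^\circ(F)\subseteq\CC^\circ(T)$. Some $\CC(T_r)$ contains $v$, so some $T_r$ contains $F$. Given $g\notin F$, choose $r$ so that $\CC(T_r)$ contains $v-\varepsilon\alpha_g$ for arbitrarily small $\varepsilon>0$. Then it contains $v$, so $F\subseteq T_r$. Also $g\notin T_r$, since otherwise $v-\varepsilon\alpha_g$ would have a negative coefficient on a root of $T_r$. Hence $F$ is the intersection of the trees $T_r$ containing it.
\end{proof}

The boundary condition is not stated in \cite{M}, but it is needed. The first and third trees in the last step of \eqref{ex} share only the edge $(1,4)$, which does not cover $T$.

We turn to pseudo-components. Let $B$ be a noncrossing tree with least vertex $i$ and greatest vertex $j>i$. Since $B$ is connected, its maximal intervals partition $[i,j)$. They form an increasing path from $i$ to $j$, the \textbf{spine} of $B$, and no edge of $B$ passes over a vertex of the spine. Deleting the edges of the spine leaves a tree at each spine vertex $u$, which splits into a part to the left of $u$ and a part to the right. The parts that contain an edge are the \textbf{branches} attached at $u$.

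The \textbf{pseudo-components} of $T$ are the spines of $T$, of its branches, of their branches, and so on. They partition the edges of $T$. A branch at any depth meets the remaining edges of $T$ only at its point of attachment. A pseudo-component from $i$ to $j$ is \textbf{left} if $T$ has no edge $(s,i)$, and \textbf{right} if $T$ has no edge $(j,s)$.

\begin{proposition}\label{pseudo}
A noncrossing alternating forest $F\subseteq\overline T$ covers $T$ if and only if it contains $(1,n+1)$, an edge $(i',j)$ with $i'\le i$ for every right pseudo-component from $i$ to $j$, and an edge $(i,j')$ with $j'\ge j$ for every left pseudo-component from $i$ to $j$.
\end{proposition}

\begin{proof}
Let $Q$ be a pseudo-component from $i$ to $j$, the spine of $B$.

Suppose $F$ covers $T$. Consider the edges of $F$ whose routes share an edge with $Q$. Their intervals cover $[i,j)$ and are nested or separated, so one of these edges $(i',j')$ has $i'\le i$ and $j'\ge j$. Its route uses an edge of $B$ and can enter or leave $B$ only at $i$ or $j$, so it passes through both. Hence $j'=j$ if $Q$ is right, and $i'=i$ if $Q$ is left. For $B=T$ the edge is $(1,n+1)$.

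Suppose now that $F$ contains the listed edges. If $B=T$, then $Q$ is the route of $(1,n+1)$. Otherwise, by symmetry, assume $B$ is attached at $i$. All edges of $T$ at $j$ belong to $B$, so $Q$ is right and $F$ has an edge $(i',j)$ with $i'\le i$. The spine to which $B$ is attached has an edge $(i,b)$ with $b>j$. The route of $(i',j)$ cannot cross this edge, so it passes through $i$ and contains $Q$.
\end{proof}

\begin{remark}
As observed in \cite{M}, crossing forests are handled by relabeling. The vertices of any forest can be reordered so that its edges stay increasing and do not cross: remove a leaf, reorder the rest, and reinsert the leaf immediately beside its neighbor on the appropriate side. The Level Lemma and \eqref{simplex} give $\PP(G)=\{v\in\CC(G)\mid\|v\|_1\le2\}$, so the relabeling only permutes the coordinates of the root polytope. It also respects reductions in $\SA$. Theorem \ref{tri} and Theorem \ref{forms}(a),(b) thus transfer from the relabeled tree or forest to the original one.
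\end{remark}

\section{A monomial with two reduced forms}\label{sec:counter}

\begin{proof}[Proof of Proposition \ref{counter}]
Reducing the first two letters of $x_{12}x_{23}x_{14}x_{34}$ gives
$$x_{13}x_{12}x_{14}x_{34}+x_{23}x_{13}x_{14}x_{34}+\beta x_{13}x_{14}x_{34}.$$
Commuting $x_{23}$ with $x_{14}$ and then reducing the last two letters gives
$$x_{12}x_{14}x_{24}x_{23}+x_{12}x_{14}x_{34}x_{24}+\beta x_{12}x_{14}x_{24}.$$
In each of the six terms, any two adjacent letters have the same first index or the same second index. No commutation or reduction is therefore possible. Both polynomials are reduced forms, and they differ even at $\beta=0$.
\end{proof}

The two reductions overlap in the letter $x_{23}$, while $x_{14}$ is trapped between $x_{12}$ and $x_{34}$. With partially commuting variables, the monomials $x_{ij}x_{jk}x_{kl}$ are thus not the only overlaps, and the overlap condition asserted in the proof of \cite[Proposition 31]{M} fails for this one.

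\begin{thebibliography}{9}

\bibitem{A} T. Araya, \emph{Exceptional sequences over path algebras of type $A_n$ and non-crossing spanning trees}, Algebr. Represent. Theory \textbf{16} (2013), 239--250.

\bibitem{BY} M. von Bell and M. Yip, \emph{On the subdivision algebra for the polytope $\mathcal{U}_{I,\overline J}$}, arXiv:2205.10594.

\bibitem{GGP} I. M. Gelfand, M. I. Graev and A. Postnikov, \emph{Combinatorics of hypergeometric functions associated with positive roots}, in: The Arnold--Gelfand Mathematical Seminars, Birkh\"auser, Boston, 1997, 205--221.

\bibitem{ITW} K. Igusa, G. Todorov and J. Weyman, \emph{Picture groups of finite type and cohomology in type $A_n$}, arXiv:1609.02636.

\bibitem{JN} M. Josuat-Verg\`es and P. Nadeau, \emph{Koszulity of dual braid monoid algebras via cluster complexes}, arXiv:2107.13442.

\bibitem{M} K. M\'esz\'aros, \emph{Root polytopes, triangulations, and the subdivision algebra, I}, Trans. Amer. Math. Soc. \textbf{363} (2011), 4359--4382. Statements are numbered here as in arXiv:0904.2194.

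\bibitem{M2} K. M\'esz\'aros, \emph{Pipe dream complexes and triangulations of root polytopes belong together}, arXiv:1502.03991.

\bibitem{S} R. P. Stanley, \emph{Catalan Addendum}, online supplement to Enumerative Combinatorics, Vol.~2.

\end{thebibliography}

\end{document}
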